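\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Vanishing of odd Jacobi diagrams up to seven loops]
{Vanishing of Jacobi diagrams with an odd number of legs up to seven loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\le 7$, every $n$--loop Jacobi diagram with an odd number of legs is zero. Hence Vassiliev invariants of at most seven loops do not detect the orientation of a knot. For each larger $n$, the space of $n$--loop diagrams with an odd number $\ell$ of legs has dimension $O(\ell^{n-4})$.
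\end{abstract}
\maketitle

\section{Introduction}

Over the rationals, primitive Vassiliev invariants of knots are described by connected Jacobi diagrams modulo the AS and IHX relations \cite{BN95}. These relations preserve the number $n$ of loops and the number $\ell$ of legs, and the logarithm of the Kontsevich invariant has a component in each of the resulting spaces $\A_{n,\ell}$. Reversing the orientation of the knot multiplies this component by $(-1)^\ell$.

A long-standing conjecture states that $\A_{n,\ell}=0$ for all odd $\ell$. Equivalently, Vassiliev invariants take the same values on a knot and on its inverse; see \cite{BN95,Kup96}. For $n\le2$ the conjecture follows from symmetry. Dasbach \cite{Das97} asserted it for $n\le6$. Moskovich and Ohtsuki \cite{MO07} found a gap in his argument, proved the case $n=3$, and left $n=4,5,6$ open. Kuperberg \cite{Kup26} recently settled $n=4$, which to our knowledge is the best result valid for all $\ell$. Kneissler's computer calculation \cite{Kne97} covers $n+\ell\le13$.

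Here we prove the conjecture for $n\le7$ and all $\ell$ (Theorem \ref{thm.main}), without computer calculation. For arbitrary fixed $n$ we show that $\dim\A_{n,\ell}=O(\ell^{n-4})$ for odd $\ell$ (Theorem \ref{thm.growth}), whereas for even $\ell$ the dimension has order $\ell^{n-1}$. We do not settle the conjecture for $n\ge8$; see Remark \ref{rem.limit}.

We encode legs by polynomials, as was done by Nakatsuru and in \cite{MO07}, and we use the dual formulation by weight polynomials from \cite{Kup26}. The new step avoids listing internal graphs. Among the graphs on which a given weight system is non-zero, we choose one with as many disjoint cycles as possible, and with these cycles as short as possible. The edges attached to each cycle then commute, so the cycle can be contracted to a vertex. The contracted diagrams obey a conservation law, similar to the link relation of \cite{BGRT02}, which forces them to vanish in our range.

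Section \ref{sec.Jd} fixes notation. In Section \ref{sec.nloop} we carry out the contraction and deduce both theorems from three lemmas, which are proved in Section \ref{sec.lem}.

\section{Jacobi diagrams}
\label{sec.Jd}

This section collects the definitions that we need; see \cite{BN95} for background. All vector spaces are over $\Q$, and graphs may have loops and multiple edges.

By a {\it Jacobi diagram} we mean a finite connected uni-trivalent graph with a cyclic order at each trivalent vertex. Its {\it legs} are the edges at its univalent vertices, and it is {\it $n$--loop} if its first Betti number is $n$. The space $\A_{n,\ell}$ is spanned by the $n$--loop diagrams with $\ell$ univalent vertices, modulo the AS and IHX relations.

We write these relations in Lie notation. Let $[a,b]$ denote a vertex with cyclic order $(a,b,\text{root})$, and let $\langle a,b\rangle$ denote the result of joining two roots. The relations are
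\[
[a,b]=-[b,a],\qquad [[c,a],b]-[[c,b],a]=[c,[a,b]].
\]

We shall also use trees with coloured leaves. A tree with two chosen leaves $y,y'$ can be written as $\langle y,Uy'\rangle$, where $U$ is a product of operators $\ad z$ for Lie words $z$. It equals $\langle y',U^*y\rangle$, where $*$ reverses a product of $k$ factors and multiplies it by $(-1)^k$. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is a combination of symmetrized products. This gives the following.

\begin{lem}
\label{lem.pbw}
A tree with two leaves of the same colour $y$ is a combination of trees $\langle y,Uy\rangle$ in which $U$ is a symmetrized product of an even number of Lie words in the other leaves. \qed
\end{lem}

A {\it cycle} in a graph is an embedded circle, and its {\it length} is its number of vertices. A {\it flow} is an element of the first homology, regarded as a function on directed edges. A flow vanishes on every bridge.

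\section{$n$--loop Jacobi diagrams}
\label{sec.nloop}

Throughout this section $n\ge2$. In Section \ref{sec.poly} we present linear functionals on $\A_{n,\ell}$ by polynomials, and in Section \ref{sec.wheel} we extract their leading terms. The two theorems are proved in Sections \ref{sec.odd} and \ref{sec.higher}.

\subsection{Polynomial presentation of weight systems}
\label{sec.poly}

Let $\Gamma$ be a connected trivalent graph with oriented vertices and first Betti number $n$. It has $2n-2$ vertices. For a directed edge $e$, let $x_e\in H^1(\Gamma)$ be the class of the cochain dual to $e$. Given a monomial in the $x_e$, attach one leg to $e$ for each factor $x_e$, with cyclic order (incoming edge, leg, outgoing edge). By AS and IHX this defines a linear map $S^\ell H^1(\Gamma)\to\A_{n,\ell}$. The images of these maps span $\A_{n,\ell}$, because a diagram in which two legs meet is zero.

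Let $w$ be a linear functional on $\A_{n,\ell}$. For $\xi\in H^1(\Gamma)$, let $W(\Gamma,\xi)$ be its value on the image of $\xi^\ell$. These homogeneous polynomials of degree $\ell$ determine $w$. They satisfy AS. They also satisfy IHX, where $\xi$ is represented on all three graphs by one cochain vanishing on the middle edge.

Let $C$ be a directed cycle of $\Gamma$. The third half-edge at a vertex of $C$ is a {\it spoke}, and we direct it away from $C$. We always orient the vertices of $C$ as (incoming edge, spoke, outgoing edge). For a spoke $a$ and $u=\xi(C)$ we have
\begin{equation}
\label{eq.round}
W(\Gamma,\xi)-W(\Gamma,\xi-u\,x_a)=\sum_{b\ne a}W(\Gamma_{[a,b]},\xi).
\end{equation}
Here $b$ runs over the other spokes of $C$, and $\Gamma_{[a,b]}$ is obtained by removing $a$ from $C$ and replacing $b$ by $[a,b]$.

To see this, represent $\xi$ by a cochain which on $C$ is supported on the edge entering $a$. Move $a$ past all the other spokes, applying IHX each time. We return to $\Gamma$ with the value $u$ on the edge leaving $a$, and this cochain represents $\xi-ux_a$.

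\subsection{Reduction to wheel diagrams}
\label{sec.wheel}

Suppose that $w\ne0$, and consider the graphs with $W(\Gamma,\cdot)\ne0$. Let $r$ be the largest number of disjoint cycles in such a graph. Let $K$ be the least total length of $r$ disjoint cycles in such a graph. Put
\[
s=n-r,\qquad v=2n-2-K .
\]

\begin{lem}
\label{lem.degree}
Let $C_1,\dots,C_r$ be disjoint cycles of total length $K+j$ in $\Gamma$, and let $V\subset H^1(\Gamma)$ consist of the classes vanishing on all $C_i$. Then $W(\Gamma,\xi+\eta)$ has degree at most $j$ in $\eta\in V$. If $j<0$, it is zero.
\end{lem}

\begin{proof}
For $j<0$ this is the definition of $K$, and we proceed by induction. We may assume that the complement of the $C_i$ has no cycle, since otherwise $W(\Gamma,\cdot)=0$. Then the classes $x_a$ of the spokes span $V$.

Choose linear coordinates $(u,\eta)$ on $H^1(\Gamma)$ with $u_i=\xi(C_i)$ and $\eta\in V$. Suppose that the leading part $W_d$ of $W(\Gamma,\cdot)$ in $\eta$ has degree $d>j$. For a spoke $a$ of $C_i$, the part of degree $d-1$ on the left of (\ref{eq.round}) is $u_i$ times the derivative of $W_d$ along $x_a$. The right side has degree at most $j-1<d-1$. So all derivatives of $W_d$ along $V$ vanish, which contradicts $d>0$.
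\end{proof}

A {\it wheel diagram} is a connected graph of first Betti number $s$ with two kinds of vertices. There are $r$ {\it wheels}, labelled $1,\dots,r$, which have arbitrary positive valence and no cyclic order. The other vertices, called {\it nodes}, are trivalent and oriented. The half-edges at a wheel are its spokes. If $a,b$ are spokes of one wheel of $D$, then $D_{[a,b]}$ is obtained by replacing them with the single spoke $[a,b]$.

\begin{prop}
\label{prop.wheel}
We have $v\equiv\ell\pmod 2$. There are even integers $d_1,\dots,d_r$ and a non-zero $\Q$--valued function $\Phi$ on wheel diagrams with $v$ nodes, with the following properties.
\begin{enumerate}
\item[(W1)] $\Phi$ satisfies AS and IHX at nodes, and vanishes on diagrams having a cycle without wheels.
\item[(W2)] Each wheel diagram $D$ with $v-1$ nodes carries a flow $\rho_D$, natural under isomorphisms, such that for every spoke $a$
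\[
\rho_D(a)=\sum_{b\ne a}\Phi(D_{[a,b]}),
\]
where $b$ runs over the other spokes of the same wheel.
\item[(W3)] If wheel $i$ has valence greater than $d_i$ in $G$ or in $D$, then $\Phi(G)=0$ or $\rho_D=0$ respectively. If $\Phi(G)\ne0$ and $G$ has a cycle consisting of wheel $i$ and $h$ nodes, then $d_i\le h+2$.
\item[(W4)] If $d_i=d_j$, then $\Phi$ is invariant under exchanging the labels $i$ and $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a wheel diagram with valences $k_1,\dots,k_r$, replace wheel $i$ by a directed cycle $C_i$ carrying its spokes in any order. Call the result $\Gamma$, and put $u_i=\xi(C_i)$.

For a diagram $G$ with $v$ nodes we have $\sum k_i=K$. By Lemma \ref{lem.degree}, $W(\Gamma,\xi)$ is a polynomial $P_G(u)$. It is independent of the orders of the spokes, since interchanging two neighbours changes it by a term of total length $K-1$. Reversing $C_i$ reverses $k_i$ vertices, so every exponent of $u_i$ in $P_G$ is congruent to $k_i$ modulo $2$. Some $P_G$ is non-zero, and hence $\ell\equiv K\equiv v$.

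For a diagram $D$ with $v-1$ nodes, $W(\Gamma,\cdot)$ is affine along $V=H^1(D)$. Its derivative along $V$ is an element $R_D\in H_1(D)\otimes\Q[u]$. This is again independent of the orders, because an interchange alters $W$ by a function of $u$. For a spoke $a$ of wheel $i$, equation (\ref{eq.round}) becomes
\[
u_iR_D(a)=\sum_{b\neq a} P_{D_{[a,b]}} .
\]

Define $\Phi(G)$ and $\rho_D$ to be the coefficients of $\prod u_i^{d_i-k_i}$ in $P_G$ and $R_D$, where the $k_i$ are the valences of the diagram in question. We choose the even integers $d_i$ so that $\Phi\ne0$. Then (W1), (W2), (W4) and the first part of (W3) follow.

For the second part of (W3), make the two spokes used by the given cycle adjacent on $C_i$. We obtain a cycle $Z$ of $\Gamma$ of length $h+2$, disjoint from the $C_j$ with $j\neq i$. Let $e$ be an edge of $C_i$ outside $Z$. The class $x_e$ vanishes on $Z$ and on these $C_j$. Lemma \ref{lem.degree}, applied with $Z$ in place of $C_i$, shows that $P_G$ has degree at most $h+2-k_i$ in $u_i$.
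\end{proof}

If $\Phi(G)\ne0$, then cutting $G$ at its wheels gives a forest with $v$ nodes and $K$ leaves. If this forest has $m\ge1$ trees, then $K=v+2m$, so
\begin{equation}
\label{eq.count}
v+m=n-1 .
\end{equation}

\subsection{Odd part up to seven loops}
\label{sec.odd}

We now come to the main result.

\begin{thm}
\label{thm.main}
If $n\le7$ and $\ell$ is odd, then $\A_{n,\ell}=0$.
\end{thm}

\begin{proof}
For $n=0$ two legs of the diagram meet, and for $n=1$ we reflect the loop. In both cases the diagram vanishes by AS.

Let $2\le n\le7$, and suppose that $w\ne0$. By Proposition \ref{prop.wheel}, $v$ is odd. Lemma \ref{lem.two} gives $s\ge3$, so $r\le4$. By (\ref{eq.count}), one of the following holds:
\[
v=1;\qquad v=3\text{ and }m\le3;\qquad v=5\text{ and }m=1 .
\]
Lemma \ref{lem.four} excludes the first two, and Lemma \ref{lem.five} excludes the third.
\end{proof}

\subsection{Odd part for more loops}
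\label{sec.higher}

Lemma \ref{lem.two} holds for every $n$, and it has the following consequence.

\begin{thm}
\label{thm.growth}
For each $n$ there is a constant $c_n$ such that $\dim\A_{n,\ell}\le c_n\ell^{\,n-4}$ for all odd $\ell$.
\end{thm}

\begin{proof}
We may assume that $n\ge8$. For each pair $(r,K)$, consider the functionals whose polynomials vanish on all graphs with $r+1$ disjoint cycles, and on all graphs with $r$ disjoint cycles of total length less than $K$. These subspaces form a filtration of $\A_{n,\ell}^*$ whose length is bounded in terms of $n$.

The map $w\mapsto(P_G)_G$ embeds the quotient indexed by $(r,K)$ in a sum of copies of the space of forms of degree $\ell$ in $r$ variables. The number of copies is bounded in terms of $n$. By Lemma \ref{lem.two} the quotient is zero unless $r\le n-3$, and then its dimension is $O(\ell^{n-4})$.
\end{proof}

\begin{rem}
For even $\ell$ and $n\ge3$ the order of growth is $\ell^{n-1}$. The upper bound is clear from Section \ref{sec.poly}. The lower bound comes from the genus $0$ part of the $\mathfrak{gl}_N$ weight system; see \cite{BN95,Das00}. On a $3$--connected planar graph, this yields all symmetric forms of degree $\ell$ in the values of $\xi$ on the $n+1$ faces, and these values are subject only to having sum zero.
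\end{rem}

\begin{rem}
\label{rem.limit}
The hypothesis $r\le4$ is used essentially in the proof of Lemma \ref{lem.four}. With five colours, the system (\ref{eq.tripod}) has ten unknowns and ten equations. Both the sum of the equations and their sum with weights $l_{pq}$ vanish, so non-zero polynomial solutions exist. They resemble Lin's link-homotopy invariants \cite{Lin00}. We do not know whether any of them comes from a weight system.
\end{rem}

\section{Lemmas on wheel diagrams}
\label{sec.lem}

It remains to prove Lemmas \ref{lem.two}, \ref{lem.four} and \ref{lem.five}. Throughout this section, $\Phi$ is as in Proposition \ref{prop.wheel} and $v$ is odd.

\subsection{Cores and twigs}

A {\it branch} at a vertex is a tree which is cut off from that vertex by removing one of its edges. The next lemma says that a branch at a node behaves like a leg; compare the treatment of bridges in \cite{Kup26}.

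\begin{lem}
\label{lem.branch}
Let $G'$ be obtained from $G$ by deleting a branch $z$ at a node and smoothing that node. Let $G_e$ be obtained by attaching $z$, like a leg, to a directed edge $e$ of $G'$. Then $e\mapsto\Phi(G_e)$ is a flow on $G'$.
\end{lem}

\begin{proof}
Conservation at a node is IHX. For conservation at a wheel, attach $z$ directly to the wheel and apply (W2) to the new spoke, which is a bridge.
\end{proof}

In particular $\Phi(G)=0$ if some node has two branches, and so $s\ge1$. The {\it core} of a diagram is what remains after repeatedly deleting univalent vertices. By the same observation, we need only consider diagrams whose nodes all lie in the core. We use the following terms.
\begin{itemize}
\item A {\it twig} is a branch at a node. A node without a twig is a {\it junction}.
\item A wheel of the core is a {\it bead} if it has two spokes in the core, and a {\it hub} if it has more.
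\item The hubs and junctions cut the core into {\it arcs}. If $s=1$, the whole core is one arc.
\end{itemize}
A branch at a wheel always travels with that wheel. Contracting the first edge of a twig {\it absorbs} it as a bead, and the inverse operation {\it releases} the bead. By Lemma \ref{lem.branch}, the position of a twig along its arc is immaterial.

The {\it type} of a diagram is the pair (number of wheels in the core, number of twigs). Let $(c,t)$ be the lexicographically largest type on which $\Phi$ is non-zero.

\begin{lem}
\label{lem.moves}
Let $G$ have $v$ nodes and type $(c,t)$. Let $D$ have $v-1$ nodes and type $(c,t)$ or $(c+1,t-1)$.
\begin{enumerate}
\item If a directed arc $e$ of $D$ carries a bead, then $\rho_D(e)$ is the value of $\Phi$ after releasing this bead as a twig on $e$. In particular, $\rho_D(e)$ is independent of the order of the beads on $e$.
\item If $D_e$ is obtained by moving a given bead of $D$ to the arc $e$, then $e\mapsto\rho_{D_e}(e)$ is a flow.
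\item If an arc of $G$ carries a twig, then $\Phi(G)$ is independent of the order of the beads on that arc. It is zero if that arc ends at a hub.
\item Let a bead of $G$ be adjacent to a junction whose edges are cyclically ordered $1,2,3$. Let $G_e$ have this bead next to the junction on edge $e$, and let $D$ be obtained by merging the junction into the bead. Then
\begin{equation}
\label{eq.slide}
\rho_D(1)=\Phi(G_3)-\Phi(G_2),\quad\text{and cyclically}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Apply (W2) to a spoke $a$ in the core of $D$. If $b$ is outside the core, then $D_{[a,b]}$ has type $(c,t+1)$ or $(c+1,t)$, so it contributes zero. The remaining terms give (4) and the formula in (1). The rest of (1), and also (2), follow from Lemma \ref{lem.branch}.

For (3), absorb the twig. This gives $D$ of type $(c+1,t-1)$ with $\Phi(G)=\rho_D(e)$, and (1) applies. At a hub, every term of (W2) still has $c+1$ wheels in its core and so vanishes.
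\end{proof}

\subsection{Wheel diagrams with at most two loops}

\begin{lem}
\label{lem.two}
If $v$ is odd, then $s\ge3$.
\end{lem}

\begin{proof}
Suppose that $s=1$ or $2$. We show that $\Phi(G)=0$ for every $G$ of type $(c,t)$, which is a contradiction. The labels (1)--(4) refer to Lemma \ref{lem.moves}.

If $s=1$, all $v$ nodes carry twigs, and the beads commute by (3). Reflecting the core gives $\Phi(G)=-\Phi(G)$.

Let $s=2$. If there is no junction, then $G$ has a twig and every arc ends at a hub, so (3) applies. Three cases remain.

\smallskip
{\it Case 1: the core is a dumbbell.}
By Lemma \ref{lem.branch} and (3), we may assume that all twigs lie on loops based at junctions. Since $v$ is odd, one such loop carries an even number of twigs. If this number is positive, the beads on the loop commute. Reflecting the loop reverses an odd number of nodes, so $\Phi(G)=0$.

If the loop has no twig, merge its junction into an adjacent bead of the loop to obtain $D$. The flow $\rho_D$ vanishes on the bridge. It also vanishes on the loop, by (1) and reflection. By (4) we can therefore move the bead onto the bridge. Repeating this leaves a cycle without wheels, so $\Phi(G)=0$.

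\smallskip
{\it Case 2: the core is a theta graph with two junctions.}
Here $t$ is odd. It suffices to show that the beads on each arc commute, for then the reflection exchanging the junctions gives $\Phi(G)=(-1)^t\Phi(G)$.

Direct the arcs $1,2,3$ from one junction to the other. Let $\Delta$ be the change in $\Phi(G)$ when two consecutive beads on arc $1$ are interchanged. By (3), $\Delta=0$ if arc $1$ has a twig. By Lemma \ref{lem.branch}, moving a twig from arc $3$ to arc $2$ therefore only changes the sign of $\Delta$. So assume that all twigs lie on arc $2$.

Suppose that arc $3$ has a bead, and absorb a twig. The interchange alters the resulting flow by a flow which equals $\Delta$ on arc $2$ and vanishes on arc $1$, by (1). It thus equals $-\Delta$ on arc $3$. Releasing a bead of arc $3$ expresses $-\Delta$ as a difference of the same kind with fewer beads on arc $3$. By induction we may assume that arc $3$ is a single edge.

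Let $a,a'$ and $b,b'$ be the ends of arcs $1$ and $2$. By IHX,
\[
\langle[a,b],[a',b']\rangle-\langle[a,b'],[a',b]\rangle=\langle[a,a'],[b,b']\rangle .
\]
The second diagram is the first with arc $2$ inserted backwards, which multiplies $\Phi$ by $(-1)^t=-1$, by (3). The right side is a dumbbell of type $(c,t)$. So $\Phi(G)=0$ for either order of the two beads, and $\Delta=0$.

\smallskip
{\it Case 3: the core is a theta graph with a junction and a hub.}
By (3) we may assume that $t=0$, so $v=1$. Consider the diagrams $D$ of type $(c,0)$ whose core is a theta graph with two hubs. They have no nodes, so renumbering the arcs permutes the three components of $\rho_D$ without signs. We shall prove that $\rho_D=0$. By (4), all beads of $G$ can then be moved to arc $1$, after which $\Phi(G)=0$ by AS.

First, $\rho_D$ is independent of the order of the beads on every arc. Indeed, let $\delta$ be its change under an interchange on arc $1$. By (1), $\delta_1=0$, so $\delta_2=-\delta_3$. Using (1) again, $\delta$ is independent of the orders on arcs $2$ and $3$. By (2), it is unchanged when a bead moves between these two arcs. Exchanging their contents therefore preserves $\delta$, while by symmetry it exchanges $\delta_2$ and $\delta_3$. Hence $\delta=0$.

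Second, $\Phi(G)$ is also independent of these orders. By (4) and the first step, its change under an interchange on arc $1$ is unaffected by moving the beads of arcs $2$ and $3$ across the junction onto arc $1$. After these moves both terms vanish by AS.

Third, fix three wheels $i,j,k$ of the core, and fix the arcs on which the other beads lie. Let $X_{ab}$ be the value of $\Phi$ when $j$ is the hub, $i$ lies on arc $a$, and $k$ lies on arc $b$. Put
\[
J=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix},
\]
and let $\Pi$ be the orthogonal projection of $\Q^3$ onto the plane of vectors with sum zero. By (4), column $b$ of $JX$ is the flow from hub $i$ to hub $j$ when $k$ lies on arc $b$. Put $M^{ijk}=JX\Pi$. Reversing the direction of the arcs gives $M^{ijk}=-M^{jik}$.

By (2), $\tr(JX)=0$. Now $J=\Pi J\Pi$, and the skew part of $\Pi X\Pi$ is a multiple of $J$. Hence $\Pi X\Pi$ is symmetric, and
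\[
M^{kji}=JX^{T}\Pi=M^{ijk}.
\]
A function of three indices which is skew under one transposition and symmetric under another is zero. So $JX\Pi=0$, which says that $\rho_D$ does not depend on the arc carrying $k$. This holds for every bead $k$. Thus the three components of $\rho_D$ are equal, and since their sum is zero, $\rho_D=0$.
\end{proof}

\subsection{At most four wheels and three nodes}

From now on we cut wheel diagrams into forests, giving the colour $y_i$ to the leaves that come from wheel $i$. We extend $\Phi$ by zero to all other coloured forests. This allows us to add unused colours when $r<4$.

Let $\partial_{pq}$ be the derivation sending $y_q$ to $[y_p,y_q]$ and the other colours to zero. Put $\delta_{pq}=\partial_{pq}+\partial_{qp}$. Adjoin the chord $\langle y_p,y_q\rangle$ to a forest $F$, and apply (W2) at both ends of this chord. The two values of the flow are opposite, so
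\begin{equation}
\label{eq.delta}
\Phi(\delta_{pq}F)=0 .
\end{equation}

We record chords by variables $l_{pq}=l_{qp}$, and define the polynomial
\[
\Phi[F]=\Phi\Big(F\cdot\exp\sum_{p\le q}l_{pq}\langle y_p,y_q\rangle\Big).
\]
Put $T_{pqh}=\langle[y_p,y_q],y_h\rangle$, which is skew in its indices. Then (\ref{eq.delta}) gives
\begin{equation}
\label{eq.chord}
\Phi[\delta_{pq}F]+\sum_{h\ne p,q}(l_{qh}-l_{ph})\,\Phi[T_{pqh}F]=0 .
\end{equation}

\begin{lem}
\label{lem.four}
Suppose that $r\le4$. Then $v\ne1$, and if $m\le3$, then $v\ne3$.
\end{lem}

\begin{proof}
For four colours, the system
\begin{equation}
\label{eq.tripod}
\sum_{h\ne p,q}(l_{qh}-l_{ph})\,\psi_{pqh}=0\qquad(p<q)
\end{equation}
has no non-zero skew polynomial solution. Indeed, the three equations with $p=1$ involve only $\psi_{123},\psi_{124},\psi_{134}$, and their determinant is
\[
(l_{23}-l_{13})(l_{34}-l_{14})(l_{24}-l_{12})-(l_{24}-l_{14})(l_{23}-l_{12})(l_{34}-l_{13})\ne0 .
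\]
The same holds for each of the other colours. Taking $F$ empty in (\ref{eq.chord}) now excludes $v=1$.

Let $v=3$ and $m\le3$. It suffices to prove that $\Phi[P]=0$ for every tree $P$ with five leaves. For then (\ref{eq.chord}) and (\ref{eq.tripod}) give $\Phi[T_{pqh}F]=0$, first for $F$ a tree with four leaves, and next for $F$ a product of two trees with three leaves. These exhaust the forests with three nodes.

Some colour occurs twice in $P$, say $y=y_4$. Below, $a,b,c,p,q,h\in\{1,2,3\}$ unless stated otherwise. Put $\mu_p=l_{p4}$ and
\begin{gather*}
F_{ab}=\langle[y,y_a],[y,y_b]\rangle,\qquad
\psi^{ab}_{pqh}=\Phi[T_{pqh}F_{ab}],\qquad
\chi^{ab}_{pq}=\Phi[T_{pq4}F_{ab}],\\
f(a;i,j)=\Phi\big[\langle[y,y_a],[y,[y_i,y_j]]\rangle\big]\qquad(1\le i,j\le4).
\end{gather*}
By Lemma \ref{lem.pbw}, $\Phi[P]$ is a combination of the $f$'s for every five-leaf tree $P$ with two leaves $y$. Since $m\le3$, the $\psi$'s and $\chi$'s have degree at most $1$.

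Define the weight of a term in these polynomials to be the number of leaves $y$ in the corresponding forest, including its chords. Suppose that $f,\psi,\chi$ are not all zero, and retain only the terms of the least weight that occurs in them. Equation (\ref{eq.chord}) for the pairs $(p,q)$ and $(4,p)$ gives
\begin{gather}
\Phi[\delta_{pq}F_{ab}]+(l_{qh}-l_{ph})\psi^{ab}_{pqh}+(\mu_q-\mu_p)\chi^{ab}_{pq}=0,\label{eq.c1}\\
\Phi[\partial_{4p}F_{ab}]+l_{pq}\chi^{ab}_{pq}+l_{ph}\chi^{ab}_{ph}=0,\label{eq.c2}
\end{gather}
where $\{p,q,h\}=\{1,2,3\}$. In (\ref{eq.c2}), the terms $\Phi[\partial_{p4}F_{ab}]$, $\mu_q\chi^{ab}_{pq}$ and $\mu_h\chi^{ab}_{ph}$ have dropped out, because their contributions have weight one less. The first term of (\ref{eq.c2}) vanishes if $a=b$ or $p\notin\{a,b\}$, and it equals $f(a;4,b)$ if $p=b\ne a$.

Take $a=b$. By (\ref{eq.c2}),
\[
l_{12}\chi^{aa}_{12}=l_{23}\chi^{aa}_{23}=l_{31}\chi^{aa}_{31}.
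\]
This polynomial has degree at most $2$, so it is zero. Then (\ref{eq.c1}) with $h=a$ gives $\psi^{aa}=0$, and (\ref{eq.c1}) with $q=a$ gives $f(a;p,a)=0$.

Now let $\{a,b,c\}=\{1,2,3\}$. We have $\Phi[\delta_{ab}F_{ab}]=f(a;a,b)+f(b;b,a)=0$. Hence (\ref{eq.c1}) with $(p,q)=(a,b)$, and (\ref{eq.c2}) with $p=c$, give
\[
\psi^{ab}_{abc}=\lambda_c(\mu_b-\mu_a),\qquad
\chi^{ab}_{ab}=\lambda_c(l_{ac}-l_{bc}),\qquad
\chi^{ab}_{ca}=\nu_{ab}\,l_{bc}.
\]
Here $\lambda_c$ and $\nu_{ab}$ are constants, $\lambda_c$ is independent of the order of $a$ and $b$, and $\nu_{ba}=-\nu_{ab}$. By (\ref{eq.c1}) with $(p,q)=(c,a)$,
\[
-f(b;c,a)=\lambda_c(l_{ab}-l_{bc})(\mu_b-\mu_a)+\nu_{ab}\,l_{bc}(\mu_a-\mu_c).
\]
Add to this the same equation with $a$ and $c$ exchanged. The left sides cancel, and the coefficient of $\mu_al_{bc}$ gives $\nu_{ab}=-\lambda_c$. Thus $\nu$ is both symmetric and skew, so $\nu=\lambda=0$.

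It follows that all $\psi$, all $\chi$ and all $f(b;c,a)$ vanish. Finally (\ref{eq.c2}) gives $f(a;4,b)=0$, while $f(a;4,a)=0$ by AS. This contradicts the choice of the weight.
\end{proof}

\subsection{A single tree with five nodes}

\begin{lem}
\label{lem.five}
It is impossible that $r\le4$, $v=5$ and $m=1$.
\end{lem}

\begin{proof}
Suppose otherwise, so that $\Phi$ is a function on trees with seven leaves. We begin with an observation.
\begin{itemize}
\item[$(*)$] If $\Phi(G)\ne0$, and two leaves $y_i$ are joined by a path with at most three nodes, then $d_i=4$.
\end{itemize}
By (W3), $d_i$ is $2$ or $4$. If $d_i=2$, then wheel $i$ is bivalent. Merging an adjacent node into it gives a diagram $D$ with $\rho_D=0$, by (W3). Equation (\ref{eq.slide}) holds here directly by (W2). So the wheel can be moved across the node and off the cycle formed by the path, and (W1) gives $\Phi(G)=0$. This proves $(*)$.

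Choose $G$ of type $(c,t)$ with $\Phi(G)\ne0$. Its wheels of valence $1$, of valence $2$, and of higher valence are its twigs, beads and hubs respectively. We go through the partitions of $7$ into at most four valences.

\smallskip
{\it Case 1: valences $(7)$, $(2,5)$ or $(3,4)$.}
Here the tree itself is zero. For the first two partitions this follows from AS. For the third, the trees are spanned by
\[
\big\langle(\ad y_2)^iy_1,\,[(\ad y_2)^jy_1,(\ad y_2)^ky_1]\big\rangle,\qquad i+j+k=4 .
\]
They form a quotient of the space of skew forms of degree $4$ in three variables with sum zero. A skew form of degree $4$ is a multiple of the Vandermonde determinant times the sum of the variables, so this space is zero.

\smallskip
{\it Case 2: there are both a twig and a hub.}
By Lemma \ref{lem.moves}(3), the flow that Lemma \ref{lem.branch} associates with a twig vanishes at all hubs. If there is no bead, every cycle meets a hub, so this flow is zero.

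Otherwise the valences are $(1,2,4)$ or $(1,1,2,3)$. Let $y$ be the colour of the bead. The tree is a combination of trees $\langle y,\ad z_1\cdots\ad z_5\,y\rangle$, where each $z_i$ is the colour of the hub or of a twig. The $z_i$ commute under $\Phi$: a commutator is zero by AS, or has a node with two branches, or has a twig next to the hub. Reversing the product gives $\Phi(G)=0$.

\smallskip
{\it Case 3: valences $(2,2,2,1)$.}
Let $y_4$ be the twig. Its flow is determined by its values next to the beads. By symmetry it therefore suffices to prove the vanishing of
\[
\phi(U)=\Phi\big(\langle[y_4,y_1],Uy_1\rangle\big),
\]
where $U$ has degree two in each of $A=\ad y_2$ and $B=\ad y_3$. Applying (\ref{eq.delta}) to $\delta_{14}\langle y_1,Uy_1\rangle$ gives $\phi(U^*)=-\phi(U)$. Thus $\phi$ is determined by its values on $AABB$ and $ABAB$, and it changes sign when $A$ and $B$ are exchanged.

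Put $U_1=A[A,B]B$ and $U_2=[A,[B,[B,A]]]$. Then
\[
\phi(U_1)=\phi(AABB)-\phi(ABAB),\qquad
\phi(U_2)=2\phi(AABB)-4\phi(ABAB).
\]
So if $\phi\ne0$, it is non-zero on $U_1$ or on $U_2$. In both of the corresponding trees, the two leaves $y_2$ are joined by a path with at most three nodes, and so are the two leaves $y_3$. By $(*)$, $d_2=d_3=4$. By (W4), $\phi$ is then invariant under exchanging $A$ and $B$. Hence $\phi=0$.

\smallskip
{\it Case 4: valences $(2,2,3)$.}
Let $E$ be the space of trees with two leaves of each of the colours $y_1,y_2,y_3$. Let $E_i$ be the space of trees with one further leaf $y_i$. Put $a_j=(\ad y_3)^jy_2$ and $b=y_3$. By Lemma \ref{lem.pbw}, $E$ and $E_3$ are spanned by the trees $\langle y_1,Uy_1\rangle$ for the following symmetrized products $U$:
\[
\begin{array}{lllll}
E: & a_0^2b^2, & a_1^2, & a_0a_2, & b\,[a_0,a_1];\\[2pt]
E_3: & a_0a_1b^2, & a_1a_2, & a_0a_3, & b\,[a_0,a_2].
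\end{array}
\]
Since $\partial_{32}a_j=a_{j+1}$ and $\partial_{32}b=0$, the map $\partial_{32}\colon E\to E_3$ is onto. By symmetry, every $\partial_{ij}\colon E\to E_i$ with $i\neq j$ is onto.

By IHX, $\partial_{ij}+\partial_{ik}=0$ on $E$ when $\{i,j,k\}=\{1,2,3\}$. Together with (\ref{eq.delta}), this shows that on $E$
\[
\Phi\partial_{12}=\Phi\partial_{23}=\Phi\partial_{31}
=-\Phi\partial_{21}=-\Phi\partial_{32}=-\Phi\partial_{13}.
\]
Call this functional $\alpha$. Since $\Phi(G)\neq0$, we have $\alpha\ne0$, and so $\Phi$ is non-zero on every $E_i$.

In a tree with five nodes, the three paths joining three given leaves contain at most $3+2\cdot4=11$ nodes, counted with multiplicity. One of them therefore has at most three nodes, and $(*)$ gives $d_1=d_2=d_3=4$. By (W4), $\alpha$ changes sign under every transposition of the colours.

However, each of the four generators of $E$ is fixed by a transposition. The first two are fixed by $(2\,3)$. Up to sign, the other two are
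\[
\langle(\ad y_1)^2y_2,(\ad y_3)^2y_2\rangle
\quad\text{and}\quad
\langle(\ad y_1)^2y_3,(\ad y_2)^2y_3\rangle,
\]
which are fixed by $(1\,3)$ and $(1\,2)$ respectively. Hence $\alpha=0$, a contradiction.
\end{proof}

\end{document}
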